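\documentclass[a4paper,11pt]{article}

\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\pat}{\mathcal{F}}

\begin{document}

\title{Quadrilateral patterns and the number of\\
    standard vertex normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms in 3-manifold topology examine every vertex normal surface
of a triangulation. For a closed triangulation with $n$ tetrahedra, the
best published bound on the number of these surfaces in standard
coordinates is $O(14.556^n)$, and examples with $\Omega(2.03^n)$ are known.
We lower the upper bound to $O(3.708^n)$ for all closed triangulations, to
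$O(3.398^n)$ for orientable ones, and to $O(3.161^n)$ for orientable
triangulations with one vertex. The proof groups surfaces by the
quadrilateral types that they use, and shows that within each group only a
few triangle coordinates matter. We also prove that the normal surfaces of
an orientable triangulation use at most $2^n$ different sets of
quadrilateral types, which is sharp for every $n$.
\end{abstract}

\section{Introduction}

Haken's theory of normal surfaces \cite{haken} represents a surface in a
triangulated 3-manifold by an integer point of a polyhedral cone. The
surfaces on the extremal rays of this cone are the \emph{vertex normal
surfaces}, and a search through them is enough to find incompressible
surfaces \cite{jaco-oertel} or to compute connected sum decompositions
\cite{jaco-tollefson}. The cost of such a search depends on the number
$\sigma$ of vertex normal surfaces. Our subject is how large $\sigma$ can be
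for a closed triangulation with $n$ tetrahedra. We work in \emph{standard
coordinates}, which record both triangles and quadrilaterals.

The published bounds are as follows.
\begin{itemize}
    \item Hass, Lagarias and Pippenger \cite{hlp} proved that
    $\sigma\leq128^n$.

    \item Burton \cite{burton10} applied McMullen's upper bound theorem
    \cite{mcmullen} to obtain $\sigma\in O(\phi^{7n})\simeq O(29.03^n)$,
    where $\phi=(1+\sqrt5)/2$. He also built triangulations with
    $\sigma\in\Theta(17^{n/4})\simeq\Theta(2.03^n)$, and conjectured that
    these are the worst cases.

    \item Burton \cite{burton11} later applied McMullen's theorem to each
    maximal admissible face of the cone separately. This gives
    $O(14.556^n)$ in general and $O(4.852^n)$ for one-vertex
    triangulations. In the one-vertex setting, Burton, Paix\~ao and
    Spreer \cite{bps} found examples with $\sigma=2^n$.
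\end{itemize}

As in \cite{burton11}, we fix the quadrilateral types first and use polytope
theory afterwards. The main difference lies in the treatment of the $4n$
triangle coordinates. Once the \emph{pattern} of quadrilateral types is
fixed, most of these coordinates either equal one another or cannot vanish.
Moreover, the patterns that leave many significant triangle coordinates are
scarce. After setting up notation in Section~\ref{s-prelim}, we develop
these observations as follows.
\begin{itemize}
    \item In Section~\ref{s-bounds} we bound the number of vertex normal
    surfaces with a given pattern. Together with the two counting theorems
    below, this gives $\sigma\in O(3.708^n)$ for all closed triangulations
    and $\sigma\in O(3.398^n)$ for orientable ones. For one-vertex
    triangulations the bases drop to $3.52$ and $3.161$.

    \item In Section~\ref{s-weighted} we prove a weighted count of
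    patterns, by choosing the quadrilateral types one tetrahedron at a time.

    \item In Section~\ref{s-orientable} we prove that an orientable
    triangulation has at most $2^n$ patterns, and that this is attained for
    every $n$.
\end{itemize}
None of the proofs relies on a computer search. We do not determine the
exact worst-case growth rate of $\sigma$; the remaining gap is discussed in
Section~\ref{s-conc}.

\section{Preliminaries} \label{s-prelim}

Let $\tri$ be a closed connected 3-manifold triangulation, obtained from
tetrahedra $\Delta_1,\ldots,\Delta_n$ by gluing their faces affinely in
pairs. Two faces of one tetrahedron may be glued to each other. Since $\tri$
is a manifold, no edge is identified with itself in reverse. If $\tri$ has
$v$ vertices then it has $n+v$ edges, by Euler characteristic. We order the
tetrahedra so that \emph{each $\Delta_i$ with $i<n$ is glued to a later
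tetrahedron}. To find such an order, repeatedly remove a leaf from a
spanning tree of the dual graph.

Label the \emph{corners} of each tetrahedron $0,1,2,3$, and let
\emph{face~$b$} be the face opposite corner~$b$. There is a triangle
coordinate $t_a$ at each corner $a$, and a coordinate $q_{ab}=q_{cd}$ for
the quadrilateral that separates edge $ab$ from edge $cd$. We write
$q_j=q_{0j}$ and call this quadrilateral \emph{type~$j$}.

For $a\neq b$, the \emph{port} $[a,b]$ of a tetrahedron is the type of
normal arc that cuts off corner $a$ on face $b$. Its \emph{value} at a
vector of $\R^{7n}$ is $t_a+q_{ab}$. The face gluings match the $12n$ ports
in pairs, and the \emph{matching equations} say that matched ports have
equal values. Let $V\subseteq\R^{7n}$ be their solution space.

A vector of $V$ is \emph{admissible} if it is non-negative and has at most
one non-zero quadrilateral coordinate in each tetrahedron. Normal surfaces
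correspond to admissible integer vectors. A \emph{vertex normal surface} is
the smallest non-zero integer vector on an admissible extremal ray of
$V\cap\R_{\geq0}^{7n}$. Extremality of $x$ means that
\begin{equation} \label{e-extreme}
    \text{every $y\in V$ that vanishes on the zero coordinates of $x$
    is a multiple of $x$.}
\end{equation}

We need three families of vectors in $V$. The last two are due to Kang and
Rubinstein \cite{kang-rubinstein}.
\begin{itemize}
    \item A \emph{vertex link} has one triangle at each corner belonging to
    a given vertex of $\tri$. The $v$ vertex links form a basis for the
    vectors of $V$ whose quadrilateral coordinates all vanish.

    \item A \emph{tetrahedral solution} has $q_1=q_2=q_3=1$ and
    $t_0=\cdots=t_3=-1$ in one tetrahedron, and is zero elsewhere. All of
    its port values are zero.

    \item For an edge $e$ of $\tri$, the \emph{edge solution} $z_e$ is the
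    sum, over all tetrahedron edges $ab$ belonging to $e$, of the vector
    with $q_{ab}=1$ and $t_a=t_b=-1$. This summand has port values
    $-1,-1,1$ at the corners $a,b,c$ of each face $abc$ containing $ab$,
    and zero on the other two faces. Hence $z_e\in V$.
\end{itemize}

Let $H=\R^3/\R(1,1,1)$. Write $\epsilon_1,\epsilon_2,\epsilon_3$ for the
images of the standard basis vectors in this plane, and put $\epsilon_0=0$.
Taking quadrilateral coordinates gives a linear map $V\to H^n$, whose image
we call $L$. The next lemma follows from work of Tillmann \cite{tillmann};
we include a short proof.

\begin{lemma} \label{l-dim}
    The space $L$ has dimension at most $n$.
\end{lemma}

\begin{proof}
    Give the tetrahedron edge $ab$ the weight
    $w_{ab}=t_a+t_b+q_{ac}+q_{ad}$. This is the sum of the port values at
    $a$ and $b$ on either face containing $ab$, so on $V$ it depends only on
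    the edge of $\tri$. Since
    $w_{ab}+w_{cd}=(t_0+\cdots+t_3)+2(q_1+q_2+q_3)-2q_{ab}$, the map
    $V\to L$ factors through the space of weight vectors, which has
    dimension at most $n+v$. The vertex links map to zero in $L$, and their
    weight vectors are independent, as one sees from the three edges of any
    face.
\end{proof}

\begin{defn}[Pattern]
    The \emph{pattern} of an admissible vector is the function
    $F\colon\{1,\ldots,n\}\to\{0,1,2,3\}$ that gives its quadrilateral type
    in each tetrahedron, with $0$ meaning no quadrilateral. Let $\pat$ be
    the set of patterns of admissible vectors.

    A \emph{partial pattern of length $i$} is the restriction $F$ of a
    member of $\pat$ to $\{1,\ldots,i\}$, where $0\leq i\leq n$. The
    tetrahedra $\Delta_r$ with $r\leq i$ are \emph{decided}, and those with
    $F(r)=0$ are \emph{empty}. Let $V(F)$ be the subspace of $V$ on which,
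    in each decided $\Delta_r$, the coordinates $q_j$ with $j\neq F(r)$
    vanish. Put
    \[ L(F)=\{y\in L : y_r\in\R\epsilon_{F(r)}\text{ for all }r\leq i\},
       \qquad d(F)=\dim L(F). \]
\end{defn}

By adding tetrahedral solutions we see that $V(F)$ maps onto $L(F)$. For
$F\in\pat$ the kernel is spanned by the vertex links, so
$\dim V(F)=v+d(F)$.

\section{Theoretical Bounds} \label{s-bounds}

Our main result is the following. The implied constants are absolute.

\begin{theorem} \label{t-main}
    The number $\sigma$ of vertex normal surfaces in a closed 3-manifold
    triangulation $\tri$ with $n$ tetrahedra satisfies:
    \begin{enumerate}[(i)]
        \item $\sigma\in O\big((3+1/\sqrt2)^n\big)\subseteq O(3.708^n)$
        in all cases;
        \item $\sigma\in O(3.398^n)$ if $\tri$ is orientable;
        \item $\sigma\in O(3.52^n)$ if $\tri$ has one vertex;
        \item $\sigma\in O(3.161^n)$ if $\tri$ is orientable and has one
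        vertex.
    \end{enumerate}
\end{theorem}

We first identify the triangle coordinates that matter for a given pattern.

\begin{defn}[Cluster]
    Let $F$ be a partial pattern. The ports and faces of undecided
    tetrahedra are \emph{open}. A port $[a,b]$ of a decided tetrahedron is
    \emph{blocked} if the quadrilateral chosen there is $q_{ab}$. Thus each
    corner of a decided tetrahedron has three unblocked ports if the
    tetrahedron is empty, and two otherwise.

    Form a graph on all $12n$ ports by joining matched ports, and by joining
    any two unblocked ports at the same corner of a decided tetrahedron. Its
    components are the \emph{clusters} of $F$. A cluster is \emph{live} if
    it has no blocked port, and \emph{closed} if it has no open port. A live
    cluster is \emph{branched} if it meets an empty tetrahedron, and
    \emph{plain} otherwise.
\end{defn}

A plain cluster is either a cycle or a path between two open ports. A vector
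$y\in V(F)$ has the same value $y(C)$ at every port of a cluster $C$, and
$y(C)$ is also the triangle coordinate of $y$ at every decided corner where
$C$ has an unblocked port.

\begin{defn}[Tube and basin]
    An edge $e$ of $\tri$ is a \emph{tube} of $F$ if every tetrahedron edge
    belonging to $e$ lies in a decided non-empty tetrahedron and is disjoint
    from the quadrilateral chosen there. The unblocked ports around the two
    ends of $e$ then form two closed plain clusters, the \emph{ends} of the
    tube. Any other closed live cluster is a \emph{basin}. Write $h(F)$ for
    the number of tubes and $m(F)$ for the number of basins.
\end{defn}

The $2h(F)$ ends are distinct, because no edge is reversed and each corner
lies on just one of the two edges that a quadrilateral avoids. For a tube
$e$, the vector $z_e$ lies in $V(F)$. It has value $-1$ on both ends of $e$,
and value $0$ on every other closed live cluster.

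\begin{lemma} \label{l-tubes}
    Every $F\in\pat$ satisfies $d(F)\geq h(F)-1$.
\end{lemma}

\begin{proof}
    Suppose that $\sum c_ez_e$ maps to zero in $L$, where $c_e=0$ unless $e$
    is a tube. In each non-empty tetrahedron, the two edges $e,e'$ avoided
    by the quadrilateral satisfy $c_e+c_{e'}=0$. So a tetrahedron with one
    edge of non-zero coefficient has two opposite such edges. Each of its
    faces contains one of them, and the property passes to its neighbours.
    By connectivity, either all tubes have non-zero coefficient or none
    does. The space of relations therefore has dimension at most one.
\end{proof}

Next we need a version of Burton's Fibonacci bound \cite{burton10} that
keeps track of dimension. For $0<\rho\leq1$, let $\mu$ be the positive root
of $\mu^2=\mu+\rho^2$. In particular $\mu=\phi$ when $\rho=1$.

\begin{lemma} \label{l-ubt}
    Let $\ell_1,\ldots,\ell_m$ be linear functionals on a space of dimension
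    $D$. Consider the non-zero vectors $y$ such that all $\ell_r(y)\geq0$,
    and $y$ spans the common kernel of those $\ell_r$ that vanish at $y$.
    These vectors lie on at most $2\mu^m\rho^{-D}$ rays.
\end{lemma}

\begin{proof}
    If the functionals have a non-zero common kernel then $y$ must span it,
    and there are at most two rays. Otherwise we are counting the vertices
    of a polytope of dimension $\delta<D$ with at most $m$ facets, and we
    may assume $\delta\geq2$. McMullen's theorem \cite{mcmullen} bounds
    their number by
    \[ \binom{m-\lceil\delta/2\rceil}{\lfloor\delta/2\rfloor}+
       \binom{m-\lfloor\delta/2\rfloor-1}{\lceil\delta/2\rceil-1}. \]
    Each term is at most $\binom{m-a}{a}$ for some $a\leq D/2$. Since
    $\rho^2/\mu^2+1/\mu=1$, the binomial theorem gives
    $\binom{m-a}{a}(\rho^2/\mu^2)^a(1/\mu)^{m-2a}\leq1$. Hence
    $\binom{m-a}{a}\leq\mu^m\rho^{-2a}\leq\mu^m\rho^{-D}$.
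\end{proof}

\begin{lemma} \label{l-one}
    For $F\in\pat$ and $0<\rho\leq1$, the number $\sigma(F)$ of vertex
    normal surfaces with pattern $F$ satisfies
    \[ \sigma(F)\leq
       2\,(1+\rho)^{h(F)}\,\mu^{m(F)}\,\rho^{-(v+d(F)-h(F))}. \]
    In particular, $\sigma(F)\leq2\cdot2^{h(F)}\phi^{m(F)}$.
\end{lemma}

\begin{proof}
    Name the ends of each tube $e$ as $A_e$ and $A'_e$, and let $U$ be the
    subspace of $V(F)$ on which every $y(A_e)$ is zero. The map
    $y\mapsto\bar y=y+\sum_e y(A_e)z_e$ projects $V(F)$ onto $U$ along the
    span of the $z_e$, so $\dim U=v+d(F)-h(F)$. This map preserves values on
    basins, and $\bar y(A'_e)=y(A'_e)-y(A_e)$.

    Let $x$ be a vertex normal surface with pattern $F$. It is positive at
    every blocked port, so each of its zero triangle coordinates is the
    value of a live cluster. By \eqref{e-extreme},
    \begin{equation} \label{e-live}
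        \text{if $y\in V(F)$ vanishes on every live cluster where $x$ does,
        then $y\in\R x$.}
    \end{equation}
    For a tube $e$, the vector $z_e$ has coordinates of both signs and so is
    not in $\R x$. Thus $x$ vanishes on at least one end of $e$, which gives
    $x(A_e)=\max\{0,-\bar x(A'_e)\}$. Consequently $\bar x\neq0$, and the
    ray through $\bar x$ determines $x$.

    Among the tubes where $x$ vanishes on both ends, choose a maximal set
    $T$ for which the functionals $y\mapsto y(A'_e)$ are independent on $U$.
    Their common kernel $U_T$ contains $\bar x$ and has dimension
    $\dim U-|T|$. Suppose that $y\in U_T$ vanishes on every basin where
    $\bar x$ does. Add $y(A'_e)z_e$ to $y$ for each tube with $x(A_e)>0$.
    The result satisfies the hypothesis of \eqref{e-live}, and projecting
    back to $U$ shows that $y\in\R\bar x$.

    So $\bar x$ is one of the vectors of Lemma~\ref{l-ubt}, for the space
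    $U_T$ and the $m(F)$ functionals given by the basins. Each set $T$
    therefore accounts for at most $2\mu^{m(F)}\rho^{|T|-\dim U}$ surfaces.
    Summing over all sets of tubes proves the lemma.
\end{proof}

To sum this estimate over all patterns we use two counting theorems, which
are proved in Sections~\ref{s-weighted} and~\ref{s-orientable}.

\begin{theorem} \label{t-weighted}
    Fix $\tau,\theta\geq1$ and $1\leq\lambda\leq\sqrt2$, and put
    \[ K=\max\{\,3+1/\theta,\ \ \tau+\lambda^2,\ \ \tau/\lambda+\lambda^3,\ \
       \theta\lambda^3+\lambda^2,\ \ \theta\lambda^4+1,\ \
       \theta\lambda^6\,\}. \]
    Then
    $\sum_{F\in\pat}\tau^{h(F)}\lambda^{3m(F)}\theta^{d(F)-h(F)}\in O(K^n)$.
\end{theorem}

\begin{theorem} \label{t-patterns}
    If $\tri$ is orientable then $|\pat|\leq2^n$. For every $n\geq1$ there
    is an orientable triangulation for which equality holds.
\end{theorem}

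\begin{proof}[Proof of Theorem~\ref{t-main}]
    In each case take $\rho$, $p$ and $\theta$ from Table~\ref{tab}, and set
    $\tau=(1+\rho)^p$ and $\lambda=\mu^{p/3}$. Lemma~\ref{l-one} gives
    \[ \sigma(F)^p\leq C\,\tau^{h(F)}\lambda^{3m(F)}\theta^{d(F)-h(F)} \]
    for an absolute constant $C$. Indeed, in case~(i) we have $\rho=1$, and
    $\theta^{d(F)-h(F)}\geq1/\theta$ by Lemma~\ref{l-tubes}. In the other
    cases $\theta=\rho^{-p}$, and either $\rho=1$ or $v=1$.
    By Theorem~\ref{t-weighted} we obtain $\sum_F\sigma(F)^p\in O(K^n)$.

    This settles (i) and (iii), where $p=1$. In (ii) and (iv) we have
    $p=4/3$, and H\"older's inequality with Theorem~\ref{t-patterns} gives
    \[ \sigma=\sum_{F\in\pat}\sigma(F)
       \leq|\pat|^{1/4}\Big(\sum_{F\in\pat}\sigma(F)^{4/3}\Big)^{3/4}
       \in O\big((2^{1/4}K^{3/4})^n\big). \]
    Finally, $2^{1/4}\cdot4.054^{3/4}<3.398$ and
    $2^{1/4}\cdot3.682^{3/4}<3.161$.
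\end{proof}

\begin{table}[htb]
\centering\small
\begin{tabular}{c|ccc|cccccc}
Case & $\rho$ & $p$ & $\theta$ & $3+1/\theta$ & $\tau+\lambda^2$ &
    $\tau/\lambda+\lambda^3$ & $\theta\lambda^3+\lambda^2$ &
    $\theta\lambda^4+1$ & $\theta\lambda^6$ \\
\hline
(i) & $1$ & $1$ & $\sqrt2$ &
    \textbf{3.708} & 3.379 & 3.322 & 3.667 & 3.687 & 3.703 \\
(ii) & $1$ & $4/3$ & $1$ &
    4.000 & \textbf{4.054} & 3.935 & 3.434 & 3.353 & 3.609 \\
(iii) & $13/25$ & $1$ & $25/13$ &
    \textbf{3.520} & 2.663 & 2.644 & 3.492 & 3.511 & 2.869 \\
(iv) & $3/4$ & $4/3$ & $(4/3)^{4/3}$ &
    \textbf{3.682} & 3.459 & 3.384 & 3.652 & 3.674 & 3.610
\end{tabular}
\caption{Parameters for Theorem~\ref{t-main}, with the six terms defining $K$
    rounded upwards}
\label{tab}
\end{table}

The proofs of these upper bounds use the manifold hypothesis only to know
that no edge is reversed and that there are at most $n+v$ edges. They
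therefore hold for ideal triangulations in standard coordinates too.

\section{Weighted Pattern Counts} \label{s-weighted}

We prove Theorem~\ref{t-weighted} by deciding the tetrahedra in order.
Completing a cycle in a cluster tends to impose a linear relation on the
current tetrahedron, which leaves at most two choices there instead of four.
This saving pays for the tubes and basins. Since a basin may be completed
long after the saving was made, we keep a score for unfinished clusters, in
the manner of a measure-and-conquer analysis \cite{fgk}.

\begin{defn}[Score]
    A basin has \emph{score} $3$. A branched cluster with one or two open
    ports has score $1$. All other clusters have score $0$. Write $s(F)$ for
    the total score of a partial pattern $F$. A live cluster with exactly
    one open port is a \emph{spur}; it is necessarily branched, and so has
    score $1$.
\end{defn}

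The following lemma describes how neighbouring clusters travel together. A
\emph{side} consists of an open face and one of its three edges. The
\emph{ports of the side} are the ports of that face at the two endpoints of
that edge.

\begin{lemma} \label{l-walk}
    Let $F$ be a partial pattern.
    \begin{enumerate}[(a)]
        \item Some of the open faces are paired as \emph{partners}, with the
        following property. A live cluster that meets an open face with a
        partner is plain, and has its other open port on the partner. A live
        cluster that meets an open face with no partner is branched.

        \item Walking around edges of $\tri$ through decided tetrahedra
        pairs up all of the sides. If both ports of a side lie in live
        clusters, then the corresponding ports of the paired side lie in the
        same respective clusters. If these clusters are plain, then every
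        tetrahedron along the walk has a chosen quadrilateral that avoids
        the edge being circled.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) In a tetrahedron with chosen quadrilateral $q_{ab}=q_{cd}$, couple
    the two faces containing $ab$, and likewise the two containing $cd$.
    Each unblocked port is joined to a port on the coupled face. From an
    open face, alternately cross a gluing and move to the coupled face,
    stopping on entering an undecided or empty tetrahedron. This walk starts
    at a leaf of a graph of maximum degree two, so it ends at a different
    face. Every live cluster that meets the first face follows the whole
    walk. If the last face is open, declare it the partner of the first.

    (b) From a side, cross the gluing and continue around its edge until an
    undecided tetrahedron is entered. As before we finish at a different
    side. Suppose that we enter a decided tetrahedron through a face whose
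    ports at both endpoints of the edge are unblocked. Then the tetrahedron
    is empty or its quadrilateral avoids the edge. In either case both ports
    are joined to the corresponding ports on the face by which we leave.
\end{proof}

Now fix a partial pattern $F$ of length $i-1$, where $i<n$. Label the corners
of $\Delta=\Delta_i$ so that face $0$ is glued to a later tetrahedron. Named
corners, faces and ports will always be those of $\Delta$, and $j,k,l$ will
denote $1,2,3$ in some order.

The clusters of $F$ are \emph{old}. After making one of the choices
$0,1,2,3$ in $\Delta$ we have \emph{new} clusters, each a union of old ones.
The \emph{gain} of a new cluster is its score minus the scores of the old
clusters inside it. Let $g_c$ be the total gain for choice $c$. (These
definitions make sense whether or not the choice yields a partial pattern.)
Note that the old cluster of $[j,0]$ consists of this port and one port of a
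later tetrahedron.

Let $P\subseteq H$ be the projection of $L(F)$ to the $i$th factor. Choice
$j$ can yield a partial pattern only if $\epsilon_j\in P$. Call a corner of
$\Delta$ \emph{pinched} if two of its ports lie in one old cluster. The two
ports must be $[0,k],[0,l]$ or $[j,k],[j,l]$ for some $j$. Either pair forces
$q_k=q_l$ on $V(F)$, and hence $P\subseteq\R\epsilon_j$.

\begin{lemma} \label{l-cross}
    Let $A$ and $B$ be distinct live old clusters with $[0,k],[j,l]\in A$
    and $[0,l],[j,k]\in B$. If neither contains $[k,l]$ or $[l,k]$, then
    $A\cup B$ has at least three open ports besides these four.
\end{lemma}

\begin{proof}
    By Lemma~\ref{l-walk}(b), the sides with one port in $A$ and one in $B$
    are paired among themselves. Faces $k$ and $l$ each have exactly one
    such side, along edge $0j$. These two are not paired with each other,
    since that would identify $0j$ with itself in reverse. So there are two
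    more such sides on other faces, and two different sides involve at least
    three ports.
\end{proof}

\begin{lemma} \label{l-empty}
    For choice $0$, let $N$ be a new cluster with positive gain.
    \begin{enumerate}[(a)]
        \item If $N$ is closed, then it contains corner $0$ and no other
        corner of $\Delta$.
        \item If $N$ is not closed and contains no pinched corner, then it
        contains corner $0$, and $\dim P\leq1$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The cluster $N$ is live and contains some corner of $\Delta$. Each
    corner $j\neq0$ in $N$ supplies an open port across face $0$, which
    proves~(a).

    In (b), $N$ has at most two open ports, and every old cluster in $N$ has
    score zero. Each of these old clusters is therefore a plain path or has
    at least three open ports. Each has at most one port at any corner of
    $\Delta$. In particular, one that meets just a single corner of $\Delta$
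    supplies an open port of $N$. It follows that $N$ contains exactly two
    or three corners of $\Delta$.

    Suppose that there are two, one of which is $j\neq0$. The cluster of
    $[j,0]$ meets only one corner, so $r\leq2$ old clusters meet both, and
    $2(3-r)$ meet just one. Hence $r=2$, and the clusters meeting both
    corners have no further open ports. They are plain paths starting at
    $[j,k]$ and $[j,l]$. Faces $k$ and $l$ thus both have partners among
    faces $1,2,3$, so they are partners of each other. The second corner
    lies on both faces and must be $0$. The two paths now contradict
    Lemma~\ref{l-cross}.

    So there are three corners, which must be $0,j,k$ for some $j,k$. Both
    open ports of $N$ lie across face $0$. The seven ports at these corners
    that are not on face $0$ are therefore all the open ports of their old
    clusters. Each such cluster has two or three of them, so two clusters
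    are plain and one is branched. By Lemma~\ref{l-walk}(a), two of the
    faces $1,2,3$ are partners and the branched cluster has all three open
    ports on the third. These ports must be $[0,l],[j,l],[k,l]$. As corner
    $0$ is not pinched, one of the plain paths joins $[0,j]$ to $[j,k]$. On
    $V(F)$ we obtain
    \[ t_0+q_l=t_j+q_k \qquad\text{and}\qquad t_0+q_j=t_j+q_l. \]
    Hence $q_j+q_k=2q_l$, and $\dim P\leq1$.
\end{proof}

Consider next the effect of a choice $j\neq0$.
\begin{itemize}
    \item It blocks $[0,j]$, $[j,0]$, $[k,l]$ and $[l,k]$. A spur at one of
    these ports becomes a new cluster with gain $-1$.

    \item It joins $[k,j]$ to $[k,0]$, and $[l,j]$ to $[l,0]$. Each of these
    joins only moves an open port across face $0$. This has no effect on
    scores, and we disregard these joins from now on.

    \item It joins $[0,k]$ to $[0,l]$, and $[j,k]$ to $[j,l]$. Let $N_0$ and
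    $N_j$ be the new clusters containing these pairs; they may coincide. No
    other new cluster has positive gain.
\end{itemize}
Edge $kl$ lies on face $0$, so the only edge that can become a tube is $0j$.
If it does, then corners $0$ and $j$ are pinched, and its ends are $N_0$ and
$N_j$.

\begin{lemma} \label{l-rank2}
    If $\dim P=2$ then no choice creates a tube, $g_0\leq0$, and
    $\lambda^{g_1}+\lambda^{g_2}+\lambda^{g_3}\leq3$.
\end{lemma}

\begin{proof}
    No corner is pinched, so no tube is created. For choice $0$,
    Lemma~\ref{l-empty} shows that a cluster of positive gain would be
    closed and contain only corner $0$. Such a cluster is made of three
    spurs and has gain zero. Thus $g_0\leq0$.

    Let $\alpha_j$ be $1$ if both $[j,k]$ and $[j,l]$ lie on spurs, and $0$
    otherwise. Let $\beta_j$ be $1$ if $[0,j]$ lies on a spur, and $0$
    otherwise. We claim that
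    \begin{equation} \label{e-gain}
        g_j\leq(\alpha_j+\beta_k\beta_l)-(\beta_j+\alpha_k+\alpha_l).
    \end{equation}
    There are at least $\beta_j+\alpha_k+\alpha_l$ spurs at blocked ports.
    It is therefore enough to bound the total gain of $N_0$ and $N_j$ by the
    first bracket, and we need only consider those that are live.

    If $N_0\neq N_j$, then each is formed by joining two distinct old
    clusters. If the result is closed then both were spurs, and the gain is
    $1$. If it has score $1$, then either one of them was a spur, or both
    had two open ports and one was branched. The gain is then at most $0$.
    This gives the required bound.

    Suppose instead that $N_0=N_j$ is a chain of three old clusters. If it
    has score $1$ then one of the three has positive score, since otherwise
    the chain would be plain or have more than two open ports. If it is
    closed then the outer two are spurs, and the middle one has just two
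    open ports. All of these ports lie on faces $k$ and $l$. The spurs show
    that these faces are not partners, so the middle cluster is branched.
    In each case the gain is at most $0$.

    Finally, suppose that $N_0=N_j$ consists of two old clusters, each
    meeting both corners $0$ and $j$. If one contains $[0,k],[j,k]$ and the
    other contains $[0,l],[j,l]$, then $t_0+q_k=t_j+q_l$ and
    $t_0+q_l=t_j+q_k$ on $V(F)$. This gives $q_k=q_l$, contrary to
    $\dim P=2$. Otherwise Lemma~\ref{l-cross} shows that the new cluster has
    score $0$. This proves \eqref{e-gain}.

    It follows that $g_j\leq2$ and
    $g_j+g_k\leq-2\alpha_l+(\beta_l-1)(\beta_j+\beta_k)\leq0$. If the
    largest of $g_1,g_2,g_3$ is $g>0$, then the sum in question is at most
    $\lambda^g+2\lambda^{-g}$. This is at most $3$, because
    $1\leq\lambda^g\leq2$. If $g\leq0$ there is nothing to prove.
\end{proof}

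\begin{lemma} \label{l-rank1}
    Suppose that $\dim P=1$, and label the corners so that
    $\epsilon_2,\epsilon_3\notin P$. Let $\beta$ be $1$ if $[0,1]$ lies on a
    spur, and $0$ otherwise. Then one of the following holds:
    \begin{enumerate}[(a)]
        \item choice $1$ creates a tube, $g_1\leq-\beta$ and
        $g_0\leq2+\beta$;
        \item choice $1$ creates no tube, $g_1\leq3-\beta$ and
        $g_0\leq2+\beta$;
        \item choice $1$ creates no tube, $g_1\leq4-\beta$ and
        $g_0\leq\beta$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The only pairs of ports that can pinch a corner are $[0,2],[0,3]$ and
    $[1,2],[1,3]$. By Lemma~\ref{l-empty}, each cluster of positive gain for
    choice $0$ contains corner $0$ or $1$. The cluster containing corner $1$
    is not closed, and gains at most $1$. The cluster containing corner $0$
    can be closed only if $[0,1]$ lies on a spur, so it gains at most
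    $1+\beta$. Thus $g_0\leq2+\beta$.

    For choice $1$, the total gain is at most that of $N_0$ and $N_1$ minus
    $\beta$. Ends of tubes have score zero, which gives~(a). Suppose then
    that no tube is created and that (b) fails. The clusters $N_0$ and $N_1$
    must be distinct, with gains summing to at least $4$. Both gains are
    positive, so both clusters are live. For $c\in\{0,1\}$, the gain of
    $N_c$ exceeds $1$ only if $N_c$ comes from a single old cluster whose
    open ports are exactly $[c,2]$ and $[c,3]$. The gain is then $3$ if this
    old cluster is plain, and $2$ if it is branched.

    Suppose that it is plain, and put $c'=1-c$. Faces $2$ and $3$ are
    partners, so the old cluster of $[c',2]$ is a plain path ending on
    face $3$. It cannot end at $[c,3]$, which is taken, or at $[2,3]$, since
    $N_{c'}$ is live. It therefore ends at $[c',3]$. By
    Lemma~\ref{l-walk}(b), the walk around edge $01$ leads from face $2$ to
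    face $3$ and shows that this edge becomes a tube. This is a
    contradiction.

    Hence both gains equal $2$, and corners $0$ and $1$ each meet an old
    cluster of score $1$ that is not a spur. For choice $0$, the cluster
    containing corner $1$ now gains at most $0$, and the cluster containing
    corner $0$ gains at most $\beta$. This is~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-weighted}]
    Give a partial pattern $F$ of length $i$ the weight
    \[ W(F)=\tau^{h(F)}\,\lambda^{s(F)}\,\theta^{d(F)-h(F)+i-n}. \]
    The partial pattern of length $0$ has no tubes and score $0$, so its
    weight is at most $1$ by Lemma~\ref{l-dim}. For $F\in\pat$ we have
    $s(F)=3m(F)$, so $W(F)$ is the term that we wish to sum.

    Consider the extensions of a partial pattern of length $i-1$, where
    $i<n$. A choice with gain $g$ that lowers $d$ by $\delta$ multiplies the
    weight by $\lambda^g\theta^{1-\delta}$, with a further factor of
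    $\tau/\theta$ if it creates a tube. We show that these multipliers sum
    to at most $K$.
    \begin{itemize}
        \item If $\dim P=2$, then $\delta=2$ for choice $0$ and $\delta=1$
        for the others. By Lemma~\ref{l-rank2} the sum is at most
        $3+1/\theta$.

        \item If $\dim P=1$, use the labels of Lemma~\ref{l-rank1}. The only
        possible choices are $1$, with $\delta=0$, and $0$, with $\delta=1$.
        The three cases of that lemma bound the sum by
        \[ \tau\lambda^{-\beta}+\lambda^{2+\beta},\qquad
           \theta\lambda^{3-\beta}+\lambda^{2+\beta},\qquad
           \theta\lambda^{4-\beta}+\lambda^{\beta}. \]
        For $\beta=0$ these all appear in the definition of $K$. For
        $\beta=1$ the first appears there, and the other two are at most
        $\theta\lambda^3+\lambda^2$.

        \item If $\dim P=0$, then only choice $0$ is possible, and
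        $\delta=0$. The new clusters containing corners $1,2,3$ are not
        closed, so $g_0\leq3+1+1+1$. The multiplier is at most
        $\theta\lambda^6$.
    \end{itemize}
    The partial patterns of length $n-1$ therefore have total weight at most
    $K^{n-1}$. In the last tetrahedron there are at most four choices, each
    creating at most two tubes and gaining at most $12$. Hence
    $\sum_{F\in\pat}W(F)\leq4\tau^2\lambda^{12}\theta K^{n-1}$.
\end{proof}

\section{Orientable Triangulations} \label{s-orientable}

It remains to prove Theorem~\ref{t-patterns}. Orient $\tri$, and label the
corners of every tetrahedron so that the order $0123$ agrees with this
orientation. The plane $H$ has a symplectic form $\omega$ given by
\[ \omega(\epsilon_1,\epsilon_2)=\omega(\epsilon_2,\epsilon_3)
   =\omega(\epsilon_3,\epsilon_1)=1. \]
For $Z\subseteq\{1,\ldots,n\}$ we give $H^Z$ the form
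$\sum_{i\in Z}\omega(y_i,y'_i)$. A subspace is \emph{isotropic} if this form
vanishes on it. Every isotropic subspace lies in a \emph{Lagrangian}, that
is, a subspace of dimension $|Z|$ equal to its own orthogonal complement.

The first lemma is a form of the relations of Neumann and Zagier
\cite{neumann-zagier}; see Luo \cite{luo} for their connection with normal
surfaces.

\begin{lemma} \label{l-isotropic}
    The subspace $L\subseteq H^n$ is isotropic.
\end{lemma}

\begin{proof}
    Orient the faces of each tetrahedron as $123$, $032$, $013$ and $021$.
    Given $x,x'\in V$ with port values $a_1,a_2,a_3$ and $a'_1,a'_2,a'_3$ in
    cyclic order on a face, assign to that face the number
    $\sum_r(a_ra'_{r+1}-a_{r+1}a'_r)$, with indices modulo $3$. Every gluing
    reverses the cyclic order, so the $4n$ numbers sum to zero.

    The sum over the four faces of one tetrahedron is an alternating form on
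    $\R^7$. On the coordinate vectors it takes the value $1-1=0$ at
    $(t_0,t_1)$ and at $(t_0,q_1)$, and the value $4$ at $(q_1,q_2)$. Even
    permutations of the corners give all remaining values. So this form is
    $4\omega$ applied to the quadrilateral coordinates.
\end{proof}

The second lemma uses an exchange argument familiar from Bouchet's isotropic
systems \cite{bouchet}.

\begin{lemma} \label{l-det}
    Let $I\subseteq H^Z$ be isotropic. There is a non-zero multilinear
    function $D$ of vectors $(u_i)_{i\in Z}$ in $H$ such that $D(u)=0$
    whenever $I\cap\bigoplus_i\R u_i\neq0$.
\end{lemma}

\begin{proof}
    Choose a Lagrangian $\Lambda\supseteq I$ with basis $(y^r)_{r\in Z}$,
    and put $D(u)=\det[\omega(y^r_i,u_i)]_{r,i\in Z}$. If $Z$ is empty, put
    $D=1$. When all $u_i$ are non-zero, the kernel of this matrix is
    isomorphic to $\Lambda_u=\Lambda\cap\bigoplus_i\R u_i$. This gives the
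    vanishing property.

    To see that $D\neq0$, choose non-zero vectors $u_i$ that minimise
    $\dim\Lambda_u$. Suppose that some $y\in\Lambda_u$ has $y_i\neq0$, and
    form $u'$ by replacing $u_i$ with a vector independent of it. Every
    $y'\in\Lambda_{u'}$ is orthogonal to $y$, so $\omega(y_i,y'_i)=0$ and
    hence $y'_i=0$. Thus $\Lambda_{u'}$ is a proper subspace of $\Lambda_u$,
    a contradiction. So $\Lambda_u=0$ and $D(u)\neq0$.
\end{proof}

We combine these determinants with the linear algebra argument that
Calderbank, Frankl, Graham, Li and Shepp \cite{cfgls} and Blokhuis
\cite{blokhuis} used to find the Sperner capacity of the cyclic triangle.
Their argument separates patterns that use different quadrilaterals in some
tetrahedron, and the determinants separate the rest.

\begin{proof}[Proof of Theorem~\ref{t-patterns}]
    For $F\in\pat$ let $S_F=\{i:F(i)\neq0\}$, and let $Z_F$ be its
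    complement. Let $x^F\in L$ be the image of an admissible vector with
    pattern $F$. Any two members of $L$ whose components lie in
    $\R\epsilon_{F(i)}$ for all $i\in S_F$ pair to zero on $S_F$. By
    Lemma~\ref{l-isotropic}, the restrictions of such members to $Z_F$ form
    an isotropic subspace $I_F\subseteq H^{Z_F}$. Let $D_F$ be the function
    that Lemma~\ref{l-det} gives for $I_F$.

    Put $u^F_i=\epsilon_{F(i)}$ for $i\in S_F$, and choose
    $(u^F_i)_{i\in Z_F}$ so that $D_F$ does not vanish there. Define a
    multilinear function of $n$ vectors in $H$ by
    \[ \psi_F(u_1,\ldots,u_n)=D_F\big((u_i)_{i\in Z_F}\big)
       \prod_{i\in S_F}\omega(u_i,\epsilon_{F(i)+1}), \]
    where types are read cyclically in $\{1,2,3\}$. Then $\psi_F(u^F)\neq0$.

    Suppose that $\psi_F(u^G)\neq0$ for some $G\in\pat$. For
    $i\in S_F\cap S_G$ we have $G(i)\neq F(i)+1$. Hence
    $\omega(x^F_i,x^G_i)\leq0$, with equality only if $G(i)=F(i)$. These
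    numbers sum to zero by Lemma~\ref{l-isotropic}, so $F$ and $G$ agree on
    $S_F\cap S_G$. The restriction of $x^G$ to $Z_F$ therefore lies in
    $I_F$. It also lies in $\bigoplus_{i\in Z_F}\R u^G_i$, and $D_F$ does
    not vanish at these vectors, so this restriction is zero. Thus
    $S_G\subseteq S_F$, and either $G=F$ or $|S_G|<|S_F|$.

    If we order the patterns by $|S_F|$, the matrix $[\psi_F(u^G)]$ is
    triangular with non-zero diagonal. The functions $\psi_F$ are therefore
    independent in a space of dimension $2^n$, and $|\pat|\leq2^n$.

    For equality we use the \emph{binomial triangulations} of the 3-sphere
    from \cite{bps}. Here each tetrahedron is folded by the gluing
    $012\mapsto013$, and is attached to the next in cyclic order by
    $123\mapsto230$. In each tetrahedron take either $t_0=t_1=t_2=t_3=1$ or
    $t_2=t_3=q_1=1$, with all other coordinates zero. Both options match
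    across the fold, and both give value $1$ to every port on the other two
    faces. All $2^n$ combinations are admissible, and their patterns are
    distinct.
\end{proof}

Patterns correspond to the admissible faces of the solution cone in
Tollefson's quadrilateral coordinates \cite{tollefson}, since a face of that
cone is determined by its support. So for closed orientable triangulations
the maximum total number of such faces, of all dimensions and including the
apex, is exactly $2^n$.

\section{Conclusions} \label{s-conc}

With Burton's examples \cite{burton10}, Theorem~\ref{t-main} places the
worst-case growth rate of $\sigma$ between $2.03$ and $3.708$ per
tetrahedron, and below $3.398$ for orientable triangulations. For orientable
one-vertex triangulations it lies between $2$ and $3.161$. These results do
not identify the true rate, and we have no reason to think that our upper
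bounds on $\sigma$ are tight.

In the orientable case the count of patterns cannot be improved, so any
further progress must come from the number of surfaces per pattern. Our
estimate charges a factor of $2$ for every tube, according to whether or not
both of its ends vanish. A tetrahedron that can either complete a tube or be
left empty then contributes $2+1$, even if basins are ignored. To reach a
base below $3$ for triangulations with many vertices along these lines, one
would need to exploit linear relations between the ends of different tubes.

\end{document}
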